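\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Plane curves with many singularities of type $A_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $k\geq 4$ we construct reduced plane curves of arbitrarily large degree $d$ which have $\bigl(\frac{3}{4(k+1)}+\frac{3}{16(k+1)^2}\bigr)d^2$ singular points, all of type $A_k$. The curves are irreducible when $k$ is even. This shows that the curves found by Hirano in 1992 are not asymptotically optimal for any $k\geq 4$. As $k\to\infty$ it removes one quarter of the gap between Hirano's lower bound and the spectral upper bound.
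\end{abstract}

\maketitle

\section{Introduction}

In this paper we give new lower bounds for the number of singular points of type $A_k$ that a complex plane curve of large degree can have. Recall that such a point has the local equation $x^2=y^{k+1}$. Let $s_k(d)$ be the largest number of singular points on a reduced curve of degree $d$ in $\PP^2(\CC)$ all of whose singularities have type $A_k$, and put
$$
\alpha_k=\limsup_{d\to\infty}\frac{s_k(d)}{d^2}.
$$
A union of general lines shows that $\alpha_1=\frac12$. It is a classical problem to find $\alpha_k$ for $k\geq 2$, and we refer to \cite{GS20, OZ95} for its history. Throughout the paper we write $m=k+1$.

Upper bounds come from two sources. The Hodge theory of double planes, or the semicontinuity of the spectrum \cite{Var83}, gives
\begin{equation}\label{eq:upper}
\alpha_k\leq \frac{3}{4k}=\frac{3}{4m}+\frac{3}{4m^2}+O(m^{-3}).
\end{equation}
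For small $k$ one obtains better bounds from inequalities of Bogomolov--Miyaoka--Yau type, as was shown by Hirzebruch \cite{Hz86} and Langer \cite{Lan03}.

Curves which come close to \eqref{eq:upper} are very special. Each $A_k$ point imposes $k$ conditions and there are only about $d^2/2$ parameters, so curves whose singularities impose independent conditions give no more than $\alpha_k\geq \frac{1}{2k}$. The standard way past this barrier is to use Kummer covers $(x:y:z)\mapsto(x^m:y^m:z^m)$. The pullback of a conic inscribed in the coordinate triangle is a curve $C_m$ of degree $2m$ with $3m$ points of type $A_k$ (see Persson \cite{Per82}, and also \cite{DP22}), and this gives $\alpha_k\geq\frac{3}{4m}$. In 1992 Hirano \cite{Hir92} iterated the construction, branching each time along three tangent lines of the previous curve, and proved
\begin{equation}\label{eq:Hirano}
\alpha_k\geq \frac{3m}{4(m^2-1)}=\frac{3}{4m}+O(m^{-3}).
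\end{equation}
Hirano's curves are irreducible for even $k$ and reducible for odd $k$; see \cite[Remark 3.3]{GS20}. For ordinary cusps the constant $\frac{9}{32}$ was later raised by Kulikov \cite{Kul03} and by Calabri, Paccagnan and Stagnaro \cite{CPS14}. For $k\geq 4$ we know of no improvement of \eqref{eq:Hirano}.

The bounds \eqref{eq:upper} and \eqref{eq:Hirano} have the same leading term, and they leave open whether $\alpha_k$ contains a term of order $m^{-2}$. We will show that it does. Our main result, Theorem \ref{th:main}, gives
\begin{equation}\label{eq:main}
\alpha_k\geq \frac{3}{4m}+\frac{3}{16m^2}.
\end{equation}
This is larger than \eqref{eq:Hirano} for every $k\geq 4$, and together with \eqref{eq:upper} it shows that $\alpha_k-\frac{3}{4m}$ has exact order $m^{-2}$. We do not determine $\alpha_k$, and we obtain no new bound for $\alpha_2$ or $\alpha_3$.

A line is tangent to $C_m$ at no more than two smooth points, so branching along lines gains little. However, there is a conic which is tangent to $C_m$ at $m$ smooth points. To branch along it, we first pass to a cover of degree four on which the conic splits into four lines, and we then take a Kummer cover along three of these lines. This way of splitting a conic and branching along the pieces is not new. It occurs, for example, in Uluda\u{g}'s towers of ball quotient orbifolds \cite{Ulu04}.

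In \S\ref{sec:prelim} we collect what we need about Kummer covers. In \S\ref{sec:Cm} we study the curve $C_m$ and its tangent conic, and in \S\ref{sec:main} we prove \eqref{eq:main}. The last two sections contain complements: the better bound $\alpha_4\geq\frac{81}{500}$ (Theorem \ref{th:A4}), and irreducible curves for odd $k$ which attain the leading term $\frac{3}{4m}$ (Theorem \ref{th:irreducible}).

\section{Preliminaries}\label{sec:prelim}

A \emph{triangle} is a union $\Delta$ of three non-concurrent lines in $\PP^2=\PP^2(\CC)$. Choose coordinates in which $\Delta=\{XYZ=0\}$. The \emph{Kummer cover} of order $n\geq 2$ along $\Delta$ is the map
$$
\kappa_n:\PP^2\to\PP^2,\qquad (x:y:z)\mapsto (X:Y:Z)=(x^n:y^n:z^n).
$$
It is the quotient map for a reflection group of order $n^2$. The Jacobian of the invariants $x^n,y^n,z^n$ is $n^3(xyz)^{n-1}$, so $\kappa_n$ is unramified over the complement of $\Delta$. For a curve $C=\{F=0\}$ we denote by $\kappa_n^*C$ the curve with equation $F(x^n,y^n,z^n)=0$.

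\begin{definition}
Let $C$ be a reduced plane curve. A triangle $\Delta$ is \emph{admissible} for $C$ if $C$ contains no vertex of $\Delta$, if $C$ is smooth at every point of $C\cap\Delta$, and if all local intersection multiplicities of $C$ and $\Delta$ are at most two. In this case $t(C,\Delta)$ denotes the number of points at which the multiplicity is two.
\end{definition}

The following well-known computation is the basis of the constructions in \cite{Per82, Hir92}.

\begin{lemma}\label{lem:Kummer}
Let $\Delta$ be admissible for a reduced curve $C$ of degree $d$. Then $\kappa_n^*C$ is a reduced curve of degree $nd$, and its singular points are exactly the following:
\begin{enumerate}
\item $n^2$ points over each singular point $P$ of $C$, all of the same analytic type as $P$;
\item $n\cdot t(C,\Delta)$ points of type $A_{n-1}$ over $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
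All singular points of $C$ lie in $\PP^2\setminus\Delta$, over which $\kappa_n$ is an unramified covering of degree $n^2$. This accounts for the points in (1) and shows that there are no others over $\PP^2\setminus\Delta$.

Let $P\in C\cap\Delta$. After permuting coordinates we may assume that $P=(a:1:0)$ with $a\neq0$. In the chart $Y=1$ the functions $s=X-a$ and $Z$ are local coordinates at $P$. The point $P$ has $n$ preimages. At each of them $s=x^n-a$ and $z$ are local coordinates, and $\kappa_n(s,z)=(s,z^n)$. If $C$ is transversal to $\Delta$ at $P$, then it has a local equation $s=h(Z)$, and the pullback $s=h(z^n)$ is smooth. Otherwise $C$ has a local equation $Z=s^2e(s)$ with $e(0)\neq0$, and the pullback $z^n=s^2e(s)$ has type $A_{n-1}$.

In particular the equation of $\kappa_n^*C$ has non-zero differential at all but finitely many of its zeros, so the curve is reduced.
\end{proof}

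\begin{corollary}\label{cor:multiples}
Suppose that a reduced curve of degree $d$ has exactly $s$ singular points, all of type $A_k$. Then for every $r\geq1$ there is a reduced curve of degree $rd$ with exactly $r^2s$ singular points, all of type $A_k$. In particular $\alpha_k\geq s/d^2$. If $k$ is even, then all these curves are irreducible.
\end{corollary}

\begin{proof}
A general triangle is admissible with $t(C,\Delta)=0$, and we apply Lemma \ref{lem:Kummer} with $n=r$. Two components of a plane curve always meet, whereas a point of type $A_k$ with $k$ even has only one branch. This proves the last claim.
\end{proof}

We will often use the quadratic form
$$
q(X,Y,Z)=X^2+Y^2+Z^2-2XY-2YZ-2ZX.
$$
It satisfies
\begin{align}
q(a^2,b^2,Z)&=\bigl(Z-(a+b)^2\bigr)\bigl(Z-(a-b)^2\bigr),\label{eq:factor}\\
q(u^2,v^2,w^2)&=-(u+v+w)(-u+v+w)(u-v+w)(u+v-w).\label{eq:Heron}
\end{align}
The smooth conic $Q=\{q=0\}$ touches the sides of the coordinate triangle at $(0:1:1)$, $(1:0:1)$ and $(1:1:0)$.

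\begin{lemma}\label{lem:split}
Let $\Gamma$ be a smooth conic, and let $\Delta$ be the union of its tangent lines at three distinct points $P_1,P_2,P_3$. Then $\Delta$ is a triangle, and the Kummer cover $\pi$ of order two along $\Delta$ has the following properties.
\begin{enumerate}
\item The curve $\pi^*\Gamma$ is a union of four lines, no three of which are concurrent.
\item Each of these lines is mapped isomorphically onto $\Gamma$.
\item The intersection point of any two of them is mapped to one of the $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\PP^2$ lies on at most two tangent lines of $\Gamma$, and a point of $\Gamma$ lies on only one. Hence $\Delta$ is a triangle and $\Gamma$ contains none of its vertices. In coordinates with $\Delta=\{XYZ=0\}$ we may therefore assume that $X^2,Y^2,Z^2$ have coefficient $1$ in the equation of $\Gamma$. By tangency the other three coefficients are $\pm2$, and we can make them equal by changing the signs of the coordinates. As $\Gamma$ is not a double line, its equation becomes $q=0$. These rescalings change $\pi$ only by an automorphism of its source.

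Now (1) follows from \eqref{eq:Heron}, since any three of the four linear factors are linearly independent. Let $L$ be one of the lines. The pullback of $\mathcal O(1)$ to $L$ has degree two, and so does its restriction to $\Gamma$. Thus $L\to\Gamma$ is a morphism of degree one between smooth projective curves, which proves (2). Finally, the sum or the difference of any two factors in \eqref{eq:Heron} is a non-zero multiple of $u$, $v$ or $w$. The intersection point of two of the lines is therefore mapped into $\Gamma\cap\Delta=\{P_1,P_2,P_3\}$.
\end{proof}

\section{The curve of degree \texorpdfstring{$2m$}{2m}}\label{sec:Cm}

In this section we find a conic with many points of tangency to Persson's curve. Let $m\geq 3$ and define
$$
C_m=\kappa_m^*Q=\{q(x^m,y^m,z^m)=0\}.
$$

\begin{lemma}\label{lem:Cm}
The curve $C_m$ is reduced of degree $2m$. It has exactly $3m$ singular points. They have type $A_{m-1}$ and lie on $xyz=0$.
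\end{lemma}

\begin{proof}
The coordinate triangle is admissible for $Q$ with three points of tangency, so this follows from Lemma \ref{lem:Kummer}.
\end{proof}

Fix $c\in\CC$ with $c^m=4$, and let $\Gamma_m$ be the smooth conic
$$
\Gamma_m=\{z^2=c^2xy\}.
$$

\begin{lemma}\label{lem:conic}
The conic $\Gamma_m$ meets $C_m$ with multiplicity two at $m$ points, with multiplicity one at $2m$ points, and nowhere else. All these points are smooth points of $C_m$.
\end{lemma}

\begin{proof}
The map $(s:t)\mapsto(s^2:t^2:cst)$ is an isomorphism from $\PP^1$ to $\Gamma_m$. Put $a=s^m$ and $b=t^m$. By \eqref{eq:factor} the equation of $C_m$ restricts to
$$
q(a^2,b^2,4ab)=(a-b)^2(a^2-6ab+b^2).
$$
The zeros of this binary form in $s,t$ are the $m$ solutions of $(s/t)^m=1$, which are double, and the $2m$ solutions of $(s/t)^m=3\pm2\sqrt2$, which are simple. All of them satisfy $st\neq0$. The corresponding points therefore have $xyz\neq0$, and $C_m$ is smooth there by Lemma \ref{lem:Cm}.
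\end{proof}

\begin{lemma}\label{lem:triangle}
There are distinct points $P_1,P_2,P_3\in\Gamma_m\setminus C_m$ such that the tangent lines to $\Gamma_m$ at these points form a triangle $\Delta$ which is admissible for $C_m$ and has $t(C_m,\Delta)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conic} the conic $\Gamma_m$ is not a component of $C_m$. By biduality its dual conic is not the dual of any component of $C_m$, so only finitely many tangent lines of $\Gamma_m$ are tangent to $C_m$ at a smooth point. Moreover, each singular point of $C_m$ lies on at most two tangent lines of $\Gamma_m$. Consequently all but finitely many points $P\in\Gamma_m$ lie outside $C_m$ and have a tangent line $T_P$ which meets $C_m$ transversally at $2m$ smooth points.

We choose three such points one after another. At each step we also discard the finitely many $P$ for which $T_P$ passes through a point of $C_m$ lying on a line that has already been chosen. Then no vertex of the resulting triangle lies on $C_m$.
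\end{proof}

\begin{remark}
No line can take the place of $\Gamma_m$. A smooth point of $C_m$ has $xyz\neq0$, and we can write $(x^m,y^m,z^m)=(u^2,v^2,w^2)$ with $u+v+w=0$. The tangent line at this point has coefficients $(u/x:v/y:w/z)$, and their $m$-th powers are $(u^{m-2}:v^{m-2}:w^{m-2})$. Hence the line determines the ratios $|u|:|v|:|w|$. Since $u+v+w=0$, these ratios determine $(u:v:w)$ up to complex conjugation. The line and $(u:v:w)$ together determine the point. Thus a line is tangent to $C_m$ at no more than two smooth points.
\end{remark}

\section{The curve of degree \texorpdfstring{$4m^2$}{4m2}}\label{sec:main}

In this section we prove the main theorem. We keep the notation of \S\ref{sec:Cm}. Let $\Delta$ be the triangle of Lemma \ref{lem:triangle}, let $\pi$ be the Kummer cover of order two along $\Delta$, and put
$$
C_m'=\pi^*C_m.
$$
By Lemma \ref{lem:split} the curve $\pi^*\Gamma_m$ consists of four lines in general position. Let $\Delta'=L_1\cup L_2\cup L_3$ be the triangle formed by three of them.

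\begin{lemma}\label{lem:Cprime}
\noindent
\begin{enumerate}
\item The curve $C_m'$ is reduced of degree $4m$. It has exactly $12m$ singular points, all of type $A_{m-1}$.
\item The triangle $\Delta'$ is admissible for $C_m'$, and $t(C_m',\Delta')=3m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $t(C_m,\Delta)=0$, Lemma \ref{lem:Kummer} shows that $C_m'$ is reduced and that its singular points are exactly the four preimages of each singular point of $C_m$. We conclude by Lemma \ref{lem:Cm}.

(2) By Lemma \ref{lem:split} (3) the vertices of $\Delta'$ are mapped into $\{P_1,P_2,P_3\}$. These points are not on $C_m$, so the vertices are not on $C_m'$. Every point of $C_m'\cap\Delta'$ is mapped to a point of $C_m\cap\Gamma_m$, which is a smooth point of $C_m$ by Lemma \ref{lem:conic}. By the proof of (1), the curve $C_m'$ is therefore smooth along $\Delta'$.

By Lemma \ref{lem:split} (2) the map $\pi$ restricts to an isomorphism $L_i\to\Gamma_m$. The equation of $C_m'$ is the pullback of that of $C_m$, so this isomorphism identifies the divisor cut out by $C_m'$ on $L_i$ with the divisor cut out by $C_m$ on $\Gamma_m$. By Lemma \ref{lem:conic} the latter consists of $m$ double points and $2m$ simple points. Summing over the three sides gives the claim.
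\end{proof}

A third Kummer cover turns these points of tangency into singular points.

\begin{theorem}\label{th:main}
Let $k\geq2$ and $m=k+1$. For every positive multiple $d$ of $4m^2$ there is a reduced plane curve of degree $d$ with exactly
$$
\Bigl(\frac{3}{4m}+\frac{3}{16m^2}\Bigr)d^2
$$
singular points, all of type $A_k$. If $k$ is even, then this curve is irreducible.
\end{theorem}

\begin{proof}
Let $D_m$ be the pullback of $C_m'$ under the Kummer cover of order $m$ along $\Delta'$. By Lemmas \ref{lem:Kummer} and \ref{lem:Cprime} it is reduced of degree $4m^2$, and its singular locus consists of
$$
m^2\cdot 12m+m\cdot 3m=12m^3+3m^2
$$
points of type $A_{m-1}$. We have
$$
\frac{12m^3+3m^2}{(4m^2)^2}=\frac{3}{4m}+\frac{3}{16m^2},
$$
and the theorem follows by applying Corollary \ref{cor:multiples} to $D_m$.
\end{proof}

\begin{corollary}\label{cor:order}
For every $k\geq4$ the inequality \eqref{eq:Hirano} is strict. Moreover,
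$$
\frac{3}{16}\leq m^2\Bigl(\alpha_k-\frac{3}{4m}\Bigr)\leq\frac34+\frac{3}{4k}.
$$
\end{corollary}

\begin{proof}
The displayed inequalities are restatements of Theorem \ref{th:main} and of \eqref{eq:upper}. For the first claim we compute
\begin{equation}\label{eq:difference}
\frac{3}{4m}+\frac{3}{16m^2}-\frac{3m}{4(m^2-1)}=\frac{3(m^2-4m-1)}{16m^2(m^2-1)},
\end{equation}
which is positive for $m\geq5$.
\end{proof}

\begin{remark}
The difference between the bounds \eqref{eq:upper} and \eqref{eq:Hirano} is $\frac{3}{4(m^2-1)}$. By \eqref{eq:difference}, Theorem \ref{th:main} removes the proportion $\frac{m^2-4m-1}{4m^2}$ of this gap, which tends to $\frac14$. Some values are listed in Table \ref{tab:values}.
\end{remark}

\begin{remark}
If additional nodes are allowed, then there is no restriction on the degree. For fixed $k$, adding fewer than $4m^2$ general lines to the curves of Theorem \ref{th:main} gives reduced curves of every large degree $d$ whose singularities are $\bigl(\frac{3}{4m}+\frac{3}{16m^2}\bigr)d^2-O(d)$ points of type $A_k$ and $O(d)$ nodes.
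\end{remark}

\section{The curve of degree \texorpdfstring{$50$}{50}}

In this section we treat $k=4$, where three bitangent lines of $C_5$ do better than the conic $\Gamma_5$. Let $\zeta=e^{2\pi i/5}$, and let $\Delta$ be the triangle with sides
$$
x+y+z=0,\qquad x+\zeta y+z=0,\qquad x+y+\zeta z=0.
$$

\begin{lemma}\label{lem:bitangent}
The triangle $\Delta$ is admissible for $C_5$, and $t(C_5,\Delta)=6$.
\end{lemma}

\begin{proof}
On the line $x+y+z=0$ put $a=-(xy+yz+zx)$ and $b=xyz$. The power sums $p_n=x^n+y^n+z^n$ satisfy $p_0=3$, $p_1=0$, $p_2=2a$ and $p_n=ap_{n-2}+bp_{n-3}$. This gives $p_5=5ab$ and $p_{10}=2a^5+15a^2b^2$, and hence
$$
q(x^5,y^5,z^5)=2p_{10}-p_5^2=a^2(4a^3+5b^2).
$$
The form $a=x^2+xy+y^2$ has two distinct zeros, and $b$ does not vanish at them. The function $b^2/a^3$ is the quotient map of the line by the symmetric group $S_3$, and its branch values are $0$, $\frac{4}{27}$ and $\infty$. Therefore $4a^3+5b^2$ has six simple zeros, at which $ab\neq0$. Thus the first side meets $C_5$ in two double points and six simple points. They satisfy $xyz\neq0$, so they are smooth points of $C_5$. The same holds for the other two sides, because $C_5$ is invariant under multiplying a coordinate by $\zeta$.

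The vertices of $\Delta$ are $(1:0:-1)$, $(1:-1:0)$ and $(-1-\zeta:1:1)$. The form $q(x^5,y^5,z^5)$ takes the value $4$ at the first two. At the third it takes the value $X(X-4)$ with $X=-(1+\zeta)^5$, and this is non-zero because $1+\zeta$ is an algebraic unit.
\end{proof}

\begin{theorem}\label{th:A4}
There is an irreducible plane curve of degree $50$ with exactly $405$ singular points, all of type $A_4$. In particular $\alpha_4\geq\frac{81}{500}$.
\end{theorem}

\begin{proof}
We pull back $C_5$ under the Kummer cover of order five along $\Delta$. By Lemmas \ref{lem:Kummer}, \ref{lem:Cm} and \ref{lem:bitangent} the resulting curve has $25\cdot15+5\cdot6=405$ singular points, all of type $A_4$. The other claims follow from Corollary \ref{cor:multiples}.
\end{proof}

\begin{table}[htp]
\caption{Bounds for $\alpha_k$, rounded to five places. The entry for $k=4$ in the third column comes from Theorem \ref{th:A4} and the others from Theorem \ref{th:main}. For small $k$ the last column can be lowered using \cite{Lan03}.}\label{tab:values}
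\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|c|c|c}
k & \text{Hirano's lower bound} & \text{new lower bound} & 3/(4k)\\
\hline
4 & 0.15625 & 0.16200 & 0.18750\\
5 & 0.12857 & 0.13021 & 0.15000\\
6 & 0.10938 & 0.11097 & 0.12500\\
7 & 0.09524 & 0.09668 & 0.10714\\
8 & 0.08438 & 0.08565 & 0.09375\\
10 & 0.06875 & 0.06973 & 0.07500\\
\hline
\end{array}
\]
\end{table}

\section{Irreducible curves for odd \texorpdfstring{$k$}{k}}

When $k$ is odd, \eqref{eq:Heron} shows that $C_m$ is reducible, and so are the curves of Theorem \ref{th:main}. We do not know whether \eqref{eq:main} can be reached by irreducible curves in this case. In this section we observe that its leading term can be.

\begin{theorem}\label{th:irreducible}
Let $k\geq2$, $m=k+1$ and $N>m$. There is an irreducible plane curve of degree $d=2N$ with exactly
$$
3N\Bigl\lfloor\frac{N-1}{m}\Bigr\rfloor=\frac{3}{4m}d^2-O(d)
$$
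singular points, all of type $A_k$.
\end{theorem}

\begin{proof}
Put $n=\lfloor (N-1)/m\rfloor$, so that $n\geq1$ and $N-mn\geq1$. Choose forms $G_1,G_2,G_3$ of degree $n$ and $H_1,H_2,H_3$ of degree $N-mn$ which define six distinct smooth curves, no three of which have a common point. Then the forms $f_i=G_i^mH_i$ define a finite morphism $f:\PP^2\to\PP^2$. For general $\lambda_1,\lambda_2,\lambda_3\in\CC^*$ we consider the curve
$$
C=\{q(\lambda_1^2f_1,\lambda_2^2f_2,\lambda_3^2f_3)=0\}.
$$
It is the pullback under $f$ of a smooth conic inscribed in the coordinate triangle.

Let $U$ be the complement of the six curves, and let $\widetilde U\to U$ be the unramified Galois cover of degree four defined by $u^2=f_1/f_3$ and $v^2=f_2/f_3$. None of $f_1/f_3$, $f_2/f_3$ and $f_1/f_2$ is a square, so $\widetilde U$ is irreducible. The map $(u,v):\widetilde U\to(\CC^*)^2$ is dominant. By Bertini's theorems the curve
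$$
\widetilde C=\{\lambda_1u+\lambda_2v+\lambda_3=0\}\subset\widetilde U
$$
is smooth and irreducible. By \eqref{eq:Heron} the pullback of $C$ to $\widetilde U$ is the sum of the four Galois translates of $\widetilde C$. They are pairwise disjoint, because the four lines in \eqref{eq:Heron} meet only on the coordinate triangle. Hence $C\cap U$ is smooth and irreducible. As $f$ is finite, so is the set $C\setminus U$. It follows that $C$ is reduced and irreducible.

It remains to examine $C\setminus U$, and by symmetry it is enough to consider the points with $f_3=0$. They are the zeros on $\{f_3=0\}$ of the function $s=f_1/f_2-\lambda_2^2/\lambda_1^2$. The restriction of $f_1/f_2$ to each of $\{G_3=0\}$ and $\{H_3=0\}$ is a non-constant morphism to $\PP^1$, and on the first curve it has degree $nN$. Since the $\lambda_i$ are general, the zeros of $s$ on both curves are simple and avoid $\{G_3=H_3=0\}$. Near such a zero, $C$ has an equation $f_3/f_2=s^2e(s)$ with $e(0)\neq0$. Thus $C$ is smooth at the zeros on $\{H_3=0\}$, and it has a point of type $A_{m-1}$ at each of the $nN$ zeros on $\{G_3=0\}$. Altogether there are $3nN$ singular points.
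\end{proof}

\begin{thebibliography}{CPS14}

\bibitem[CPS14]{CPS14}
A.~Calabri, D.~Paccagnan and E.~Stagnaro,
\emph{Plane algebraic curves with many cusps, with an appendix by Eugenii Shustin},
Ann. Mat. Pura Appl. (4) \textbf{193} (2014), 909--921.

\bibitem[DP22]{DP22}
A.~Dimca and P.~Pokora,
\emph{Maximizing curves viewed as free curves},
arXiv:2208.13399.

\bibitem[GS20]{GS20}
G.-M.~Greuel and E.~Shustin,
\emph{Plane algebraic curves with prescribed singularities},
arXiv:2008.02640.

\bibitem[Hir92]{Hir92}
A.~Hirano,
\emph{Construction of plane curves with cusps},
Saitama Math. J. \textbf{10} (1992), 21--24.

\bibitem[Hz86]{Hz86}
F.~Hirzebruch,
\emph{Singularities of algebraic surfaces and characteristic numbers},
The Lefschetz centennial conference, Part I, Contemp. Math. \textbf{58}, Amer. Math. Soc., 1986, 141--155.

\bibitem[Kul03]{Kul03}
Vik.~S.~Kulikov,
\emph{A generalized Chisini conjecture},
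Proc. Steklov Inst. Math. \textbf{241} (2003), 110--119.

\bibitem[Lan03]{Lan03}
A.~Langer,
\emph{Logarithmic orbifold Euler numbers of surfaces with applications},
Proc. London Math. Soc. (3) \textbf{86} (2003), 358--396.

\bibitem[OZ95]{OZ95}
S.~Orevkov and M.~Zaidenberg,
\emph{On the number of singular points of plane curves},
arXiv:alg-geom/9507005.

\bibitem[Per82]{Per82}
U.~Persson,
\emph{Horikawa surfaces with maximal Picard numbers},
Math. Ann. \textbf{259} (1982), 287--312.

\bibitem[Ulu04]{Ulu04}
A.~M.~Uluda\u{g},
\emph{Covering relations between ball-quotient orbifolds},
Math. Ann. \textbf{328} (2004), 503--523.

\bibitem[Var83]{Var83}
A.~N.~Varchenko,
\emph{Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface},
Soviet Math. Dokl. \textbf{27} (1983), 735--739.

\end{thebibliography}

\end{document}
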